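# The difference second main theorem by averaging over discs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Halburd–Korhonen second main theorem for $c$-separated pairs, with small periodic targets. It uses Jensen's formula, the sub-mean value inequality and the triangle inequality on the sphere. It uses neither the Poisson–Jensen formula nor the lemma on the logarithmic difference, and it works whenever $\int^\infty r^{-2}\log^+T(r,f)\,dr<\infty$. We also show by an example that a pair shared by several moving targets must be counted only once.

## 1. Introduction

### 1.1. The theorem

We use the standard notation of Nevanlinna theory [7]. Fix $c\ne0$, and write $v_c(z)=v(z+c)$ and $\Delta v=v_c-v$. Let $f$ be meromorphic in $\mathbb C$ with $\Delta f\not\equiv0$, and put $T=T(r,f)$. A statement holds *nearly everywhere* (n.e.) if it holds for all $r\ge1$ outside a set of finite logarithmic measure. The letter $S$ denotes any quantity that is $o(T)$ as $r\to\infty$ outside such a set.

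Let $q\ge2$, let $a_1,\dots,a_q$ be distinct $c$-periodic meromorphic functions with $T(r,a_k)=S$, and let $a_0=\infty$. Put
$$F_0=1/f,\qquad F_k=f-a_k\quad(1\le k\le q).$$
A point $z$ is an *$a_k$-pair* if $F_k(z)=F_k(z+c)=0$. Its weight is the number of equal initial terms in the Taylor series of $F_k$ and $(F_k)_c$ at $z$, that is,
$$w_k(z)=\operatorname{ord}_z\Delta F_k .$$
At other points put $w_k(z)=0$. Writing $N[w]$ for the integrated counting function of a weight $w$, set
$$N_c(r,a_k)=N[w_k],\qquad \widetilde N_c(r,a_k)=N(r,1/F_k)-N_c(r,a_k).$$
The main theorem of Halburd and Korhonen [4, Theorem 2.5] states that, for $f$ of finite order,
$$(q-1)T\le\sum_{k=0}^q\widetilde N_c(r,a_k)+S. \tag{1}$$

One point in this statement needs care. In [4], $N_c$ is explicitly defined only for constant targets, and then no point is a pair for two targets. Moving targets can meet, so they can share a pair. The proof in [4] bounds $\sum_{k\ge1}N_c(r,a_k)$ by $N(r,1/\Delta f)$, which presupposes that a shared pair is counted once. Section 4 shows that (1) is false without this convention. To cover both readings, let
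$$N_{\rm rep}(r)=N\Big[\sum_k w_k-\max_k w_k\Big]$$
count the repetitions. It vanishes when no pair is shared, and in particular for constant targets.

**Theorem.** *Let $f,a_0,\dots,a_q$ be as above. Suppose that $f$ has finite order or, more generally, that*
$$\int_1^\infty\frac{\log^+T(r,f)}{r^2}\,dr<\infty. \tag{2}$$
*Then (1) holds, where a pair shared by several targets is counted for one of them, chosen arbitrarily. Equivalently, if shared pairs are counted for all their targets, then*
$$(q-1)T\le\sum_{k=0}^q\widetilde N_c(r,a_k)+N_{\rm rep}(r)+S. \tag{3}$$

### 1.2. Earlier proofs

All the proofs I know rest on the lemma on the logarithmic difference, $m(r,f_c/f)=S$. For finite order, such estimates are due to Halburd and Korhonen [3] and, independently, to Chiang and Feng [1]. The proof in [3] subtracts two Poisson–Jensen formulas and estimates the difference of the kernels. It then bounds the contributions of the zeros and poles by integrals of $|re^{i\theta}-a|^{-\delta}$, and chooses the outer radius by Borel's lemma. The passage to (1) in [4] also uses a second growth lemma, partial fractions, the Valiron–Mohon'ko identity and a count of poles along progressions $z_0+jc$.

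Later work replaced this second stage by Cartan's method with a Casorati determinant (Wong, Law and Wong [12]; Halburd, Korhonen and Tohge [6]; for moving targets, Korhonen, Li and Tohge [9]) or by a general inequality for linear operators [5]. The shortest route I know is [3] followed by [5] and a count of pairs.

The growth hypothesis in the lemma has been relaxed successively to:

- hyper-order less than one [6];
- $\log T\le r/(\log r)^{2+\nu}$ for some $\nu>0$ [10];
- $\log T=o\big(r/(\log r)^{1+\varepsilon}\big)$ for some $\varepsilon>0$, by Zheng and Korhonen [13].

Each of these implies (2). The paper [13] treats $\delta$-subharmonic functions, still through the Poisson–Jensen formula. It also allows $\liminf r^{-1}\log T=0$ at the price of a larger exceptional set, a case not considered here.

### 1.3. What is new

The main contribution is the proof, which is complete in Sections 2 and 3. All the Poisson–Jensen estimates are replaced by one observation: a nonnegative function has no larger integral over the disc $D(z,s)$ than over the disc $D(z+c,s+|c|)$ that contains it. The radius $s$ is a constant, so only one elementary growth estimate is needed. The chordal metric then treats all targets alike, including $\infty$. This removes the partial fractions, the Valiron–Mohon'ko identity and the progressions of poles. Hypothesis (2) and the example in Section 4 also appear to be new for this theorem.

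The comparison of discs is familiar from Harnack's inequality and from Nelson's proof of Liouville's theorem [11]. Lemma 1(a) below is of Borel type, and the integral in (2) occurs in a remark on such lemmas in [13]. The argument for Lemma 1(c) is classical [2, 13]. Choosing the nearest target goes back to Nevanlinna, and the function $W$ below is the Casorati determinant of [6, 12].

## 2. Averaging over discs

Denote circle means and disc means by
$$M(r,v)=\frac1{2\pi}\int_0^{2\pi}v(re^{i\theta})\,d\theta,\qquad A_sv(z)=\frac1{\pi s^2}\int_{|\zeta|<s}v(z+\zeta)\,dA(\zeta).$$
We use two textbook facts about a subharmonic function $u\not\equiv-\infty$ in $\mathbb C$ [8]. The first is the sub-mean value inequality $u\le A_su$. The second is Jensen's formula
$$M(r,u)=M(1,u)+\int_1^r n(t,u)\,\frac{dt}t\qquad(r>0), \tag{4}$$
where $n(t,u)\ge0$ is the Riesz mass of $u$ in $|z|\le t$. In particular, $M(r,u)$ is continuous and nondecreasing. For entire $h\not\equiv0$, the formula gives $M(r,\log|h|)=N(r,1/h)+O(1)$.

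Let $\mathcal U$ be the class of subharmonic functions $u$, finite outside a discrete set, such that $M(r,u)=O(T)$ n.e. Pointwise relations below are understood outside a discrete set.

To prove $X\le S$, it suffices to prove $X\le\varepsilon T$ n.e. for every $\varepsilon>0$. Indeed, from the exceptional set for $\varepsilon=1/j$ keep a tail of logarithmic measure less than $2^{-j}$, and take the union of these tails. Also $O(1)=S$, since $f$ is nonconstant.

**Lemma 1.** *Let $u\in\mathcal U$ and fix $s>0$. Then:*

*(a) $M(r+s,u)=M(r,u)+S$;*

*(b) $M(r,|A_su-u|)=S$;*

*(c) $u_c\in\mathcal U$ and $M(r,u_c)=M(r,u)+S$.*

*Proof.* (a) For $r\ge1$ put $\varphi(r)=\log\big(1+M(r,u)-M(1,u)\big)$. This function is nondecreasing, $\varphi(1)=0$, and $e^{\varphi(r)}\le CT$ n.e. for some constant $C$. For large $r$ the interval $[r,2r]$ contains a nonexceptional point, so $\varphi(r)\le\log T(2r,f)+O(1)$. By Fubini's theorem and (2),
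$$\int_1^\infty\frac{\varphi(r+s)-\varphi(r)}{r+s}\,dr\le s\int_1^\infty\frac{d\varphi(t)}t=s\int_1^\infty\frac{\varphi(t)}{t^2}\,dt<\infty .$$
Hence, for each $\varepsilon>0$, we have $\varphi(r+s)-\varphi(r)\le\varepsilon$ n.e. It follows that $0\le M(r+s,u)-M(r,u)\le(e^\varepsilon-1)CT$ n.e.

(b) In the integral defining $A_su(re^{i\theta})$, replace $\zeta$ by $\zeta e^{i\theta}$, and then average over $\theta$. This gives
$$M(r,A_su)=\frac1{\pi s^2}\int_{|\zeta|<s}M(|r+\zeta|,u)\,dA(\zeta)\le M(r+s,u).$$
Since $A_su-u\ge0$, the claim follows from (a).

(c) We have $n(t,u_c)\le n(t+|c|,u)$, and $1/t\le(1+\varepsilon)/(t+|c|)$ for large $t$. So (4) gives
$$M(r,u_c)\le(1+\varepsilon)M(r+|c|,u)+O_\varepsilon(1)$$
for each $\varepsilon>0$. By (a), $M(r,u_c)\le M(r,u)+S$, and hence $u_c\in\mathcal U$. The same argument applied to $u_c$ and $-c$ gives the reverse inequality. ∎

**Lemma 2.** *If $u,v\in\mathcal U$ and $\lambda=u-v\ge0$, then $M\big(r,(\lambda-\lambda_c)^+\big)=S$.*

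*Proof.* Fix $s>0$, and put $t=s+|c|$ and $\kappa=s^2/t^2$. Since $\lambda\ge0$ and $D(z,s)\subset D(z+c,t)$, we have $\kappa A_s\lambda\le A_t\lambda_c$. Insert this into the identity $\lambda=(1-\kappa)\lambda+\kappa(\lambda-A_s\lambda)+\kappa A_s\lambda$ to get
$$(\lambda-\lambda_c)^+\le(1-\kappa)\lambda+|\lambda-A_s\lambda|+|A_t\lambda_c-\lambda_c| .$$
The last two terms have circle mean $S$, by Lemma 1(b) applied to $u,v,u_c,v_c$. The first has mean at most $(1-\kappa)CT$ n.e., with $C$ independent of $s$. Finally, $\kappa\to1$ as $s\to\infty$. ∎

## 3. Proof of the theorem

**Step 1: the first main theorem in chordal form.** Write each meromorphic function $g$ as $P_g/Q_g$, with $P_g,Q_g$ entire and without common zeros. For $g=\infty$ take $(P_g,Q_g)=(1,0)$ and $T(r,g)=0$. The function
$$U_g=\tfrac12\log\big(|P_g|^2+|Q_g|^2\big)$$
is subharmonic. It satisfies $M(r,U_g)=T(r,g)+O(1)$, because $U_g=\log^+|g|+\log|Q_g|+O(1)$ when $g\not\equiv\infty$.

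For $g\not\equiv h$ put $D_{g,h}=P_gQ_h-Q_gP_h$. The chordal distance $[g,h]\le1$ between the values of $g$ and $h$ is given by
$$\log\frac1{[g,h]}=U_g+U_h-\log|D_{g,h}|. \tag{5}$$
Let $m(g,h)$ be the mean of (5) on $|z|=r$, and let $N(g,h)=N(r,1/D_{g,h})$. Both are nonnegative for $r\ge1$, and
$$m(g,h)+N(g,h)=T(r,g)+T(r,h)+O(1). \tag{6}$$
In particular, $m(a_i,a_k)=S$ for $i\ne k$.

**Step 2: if $f$ is near a target, then it is near $f_c$.** Note that $f\not\equiv a_k$, since $f$ is not periodic. By (5), the nonnegative function $\lambda=\log(1/[f,a_k])$ is the difference of $U_f+U_{a_k}$ and $\log|D_{f,a_k}|$. The former lies in $\mathcal U$, and so does the latter, being no larger. Since $a_k$ is periodic, $\lambda_c=\log(1/[f_c,a_k])$. Put
$$d_k=\max\{[f,a_k],[f_c,a_k]\}.$$
Then $\lambda=\log(1/d_k)+(\lambda-\lambda_c)^+$, so Lemma 2 gives
$$m(f,a_k)=M\big(r,\log(1/d_k)\big)+S .$$

At a given point, choose $j$ with $d_j$ least. The triangle inequality gives $[f,f_c]\le2d_j$, and $[a_j,a_k]\le2d_k$ for $k\ne j$. Therefore
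$$\sum_{k=0}^q\log\frac1{d_k}\le\log\frac1{[f,f_c]}+\sum_{i<k}\log\frac1{[a_i,a_k]}+(q+1)\log2 .$$
Taking circle means, we obtain
$$\sum_{k=0}^q m(f,a_k)\le m(f,f_c)+S.$$
Lemma 1(c), applied to $U_f$, gives $T(r,f_c)=T+S$. Using (6) on both sides of the last inequality now yields
$$(q-1)T\le\sum_{k=0}^qN(f,a_k)-N(f,f_c)+S. \tag{7}$$

**Step 3: counting.** Clearly $N(f,a_0)=N(r,f)=N(r,1/F_0)$. For $g,h\not\equiv\infty$ we have $D_{g,h}=Q_gQ_h(g-h)$, so
$$N(g,h)=N\Big(r,\frac1{g-h}\Big)-N(r,g-h)+N(r,g)+N(r,h). \tag{8}$$
Since $N(r,f)\le N(r,f-a_k)+N(r,a_k)$, this gives $N(f,a_k)\le N(r,1/F_k)+S$ for $k\ge1$.

Write $P=P_f$ and $Q=Q_f$. Then $N(f,f_c)$ counts the zeros of the entire function
$$W=PQ_c-QP_c=PP_c\,\Delta F_0=-QQ_c\,\Delta F_k\qquad(1\le k\le q).$$
These identities show that $w_k(z)\le\operatorname{ord}_zW$ for all $z$ and all $0\le k\le q$. Hence (7) gives
$$(q-1)T\le\sum_{k=0}^qN(r,1/F_k)-N\big[\max_kw_k\big]+S,$$
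which is (3). If each pair is counted for just one target, the total weight at any point is at most $\max_kw_k$, so (1) follows. ∎

## 4. Shared pairs must be counted once

**Proposition.** *For every $q\ge2$ there are a function $f$ of order $2$ and small periodic targets $a_1,\dots,a_q$ for which (1) fails if shared pairs are counted for all their targets. For these functions, (3) is an equality up to $S$.*

*Proof.* Take $c=2$, $a_k=k\sin\pi z$ for $1\le k\le q$, and
$$f(z)=\exp\int_0^z\frac{\pi\zeta}{\sin\pi\zeta}\,d\zeta .$$
The integrand has residue $(-1)^nn$ at each integer $n$. So $f$ is meromorphic, $\operatorname{ord}_nf=(-1)^nn$, and $f$ has no other zeros or poles. In particular $\Delta f\not\equiv0$, and both $N(r,f)$ and $N(r,1/f)$ equal $r^2/4+O(r)$.

Let $r\in\mathbb N+\frac12$, and integrate from $0$ to $ir$ and then along $|\zeta|=r$. On the segment the integrand has modulus at most $1$. On the circle it is $O(re^{-\pi|\operatorname{Im}\zeta|})$, and $\int_{|\zeta|=r}e^{-\pi|\operatorname{Im}\zeta|}\,|d\zeta|=O(1)$. Thus $m(r,f)=O(r)$ for these $r$. By monotonicity, $T=r^2/4+O(r)$ for all large $r$. The targets are small, since $T(r,a_k)=O(r)$.

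For $|n|\ge3$, the points $n$ and $n+2$ are either both poles or both zeros of $f$. In the first case $n$ is an $a_0$-pair. In the second it is an $a_k$-pair for every $k\ge1$, because all these targets vanish at the integers. In both cases the weight is $\min\{|n|,|n+2|\}$. Hence, for $0\le k\le q$,
$$N_c(r,a_k)\ge r^2/4-O(r),\qquad N(r,1/F_k)\le r^2/4+O(r).$$
So the right side of (1) is at most $o(r^2)$ n.e., while the left side is $(q-1)r^2/4+O(r)$.

The targets meet only at the integers, so $N_{\rm rep}(r)=(q-1)r^2/4+O(r)$. The right side of (3) is therefore at most $(q-1)T+S$, which gives equality up to $S$. ∎

## 5. Three consequences of the proof

**The version with $N_{\rm pair}$.** Lemma 1(c), applied to $\log|Q|$, gives $N(r,f_c)=N(r,f)+S$. By (8), $N(f,f_c)=N_{\rm pair}(r,f)+S$, where
$$N_{\rm pair}(r,f)=2N(r,f)-N(r,\Delta f)+N(r,1/\Delta f).$$
So (7), Step 3 and the first main theorem give [4, Theorem 2.4] exactly as stated there, for all small periodic targets:
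$$m(r,f)+\sum_{k=1}^qm\Big(r,\frac1{f-a_k}\Big)\le2T-N_{\rm pair}(r,f)+S .$$

**When no convention is needed.** A shared pair is a zero of some $a_i-a_k$ with $1\le i<k$, or a pole of some $a_k$ with $k\ge1$. These zeros and poles have counting function $S$. So if the weights of the shared pairs are bounded, then $N_{\rm rep}=S$, and (1) holds even with repeated counting.

The same is true without a boundedness assumption if each $a_k$-pair is given the weight $\min\{\operatorname{ord}_zF_k,\operatorname{ord}_{z+c}F_k\}$. This is at most $w_k(z)$, so Step 3 still applies. At a shared pair, the smaller of any two such weights is at most the order of the corresponding zero of $a_i-a_k$ or pole of $a_k$. The repetitions therefore contribute only $S$.

**The logarithmic difference lemma.** The functions $\lambda=\log^+|f|$ and $\mu=\log^+|1/f|$ are obtained by subtracting $\log|Q|$ and $\log|P|$, respectively, from $\max\{\log|P|,\log|Q|\}$. All three of these subharmonic functions lie in $\mathcal U$. Moreover,
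$$\log^+|f_c/f|\le(\lambda_c-\lambda)^++(\mu-\mu_c)^+ .$$
Apply Lemma 2 to $\lambda_c$ with shift $-c$, and to $\mu$ with shift $c$. This gives $m(r,f_c/f)=S$ under (2). The argument does not give the explicit error rates of [1, 3, 6], which the theorem does not require.
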